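\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\ff{\mathbb{F}}
\def\qq{\mathbb{Q}}
\def\pp{\mathbb{P}}
\def\Tr{\mathrm{Tr}}
\def\Nm{\mathrm{Norm}}

\begin{document}

\title{On the Moisio--Wan bound for elements with given trace and norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the bound of Moisio and Wan for the
number of elements of a finite field with prescribed trace and norm.
These elements are the rational points of one symmetric projective
hypersurface, and its Betti numbers can be found from the action of a
transposition and of a cycle. No character sums, Kloosterman sheaves or
ramification theory are used.
\end{abstract}

\maketitle

\section{Introduction}
Fix a finite field $\ff_q$ of characteristic $p$. For $m\geq 2$ and
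$a,b\in\ff_q$, write $N_m(a,b)$ for the number of $\alpha\in\ff_{q^m}$
whose trace and norm over $\ff_q$ are $\Tr(\alpha)=a$ and
$\Nm(\alpha)=b$. An estimate with square root error term is due to Katz
\cite[Theorem 4]{Ka}.

\begin{theorem}
For $n\geq 1$ and $ab\neq0$,
$$\left|N_{n+1}(a,b)-\frac{q^{n+1}-1}{q(q-1)}\right|\leq (n+1)q^{\frac{n-1}{2}}.$$
\end{theorem}

Moisio \cite{Mo} sharpened this when $n+1$ is $3$ or a power of $p$.
Moisio and Wan \cite{MW} then obtained the following result, which we
prove again here.

\begin{theorem}\label{main}
For $n\geq 1$ and $ab\neq0$,
$$\left|N_{n+1}(a,b)-\frac{q^{n}-1}{q-1}\right|\leq nq^{\frac{n-1}{2}}.$$
\end{theorem}

The proof in \cite{MW} passes to a toric hypersurface by means of Gauss
sums and the Davenport--Hasse relation. It then quotes the cohomology of
that hypersurface from Rojas-Le\'on and Wan \cite{RW}, who derive it by
the $\ell$-adic Fourier transform from the local monodromy of the
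Kloosterman sheaf. Lin and Wan \cite{LW} extended the theorem to \'etale
algebras in two ways, one through \cite{RW} and one through exotic
Kloosterman sheaves as in \cite{Ka}; see the account in \cite[\S1]{Wa}.
So each of these proofs depends on the structure theory of Kloosterman
sheaves.

Our argument has two steps. First, $N_{n+1}(a,b)$ is exactly the number
of rational points of the projective hypersurface
$a^{n+1}\Nm(x)=b\,\Tr(x)^{n+1}$, which accounts for the main term. Second,
the quotient of this hypersurface by a transposition of coordinates is
also a quotient of $\pp^{n-1}$. This controls the singularities, and it
forces the symmetric group to act on the primitive cohomology by the
sign character. The constant $n$ then comes from counting the fixed
points of a cycle. As in the earlier proofs, Deligne's theorem bounds
the Frobenius eigenvalues. Apart from that we need only general
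properties of cohomology with constant coefficients, and the case
$p\mid n+1$ needs no separate treatment.

Several of the ideas have precedents. For $n=2$, Moisio \cite{Mo} reduced
the problem to cubic curves. A sign action of the symmetric group
appears in Deligne's study of Kloosterman sums
\cite[Sommes trig., \S7]{De1}. Chatzistamatiou \cite[\S2]{Cha} used a
similar quotient by a transposition to study zero-cycles on the Dwork
family. Ch\^enevert \cite{Che} computed characters on the primitive
cohomology of smooth hypersurfaces from fixed points; we go the other
way, from the known action to the dimension.

\section{Proof of Theorem \ref{main}}

If $n=1$, every element counted is a root of $T^2-aT+b$, so
$0\leq N_2(a,b)\leq2$ as required. From now on $n\geq2$. Put $m=n+1$ and
$u=b/a^m$. In the projective space of the $\ff_q$-vector space
$\ff_{q^m}$, consider the hypersurface
$$X_0:\ \Nm(x)=u\,\Tr(x)^m .$$

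\begin{lemma}\label{count}
$N_m(a,b)=\#X_0(\ff_q)$.
\end{lemma}

\begin{proof}
A nonzero solution $x\in\ff_{q^m}$ has nonzero norm, hence nonzero trace.
So each rational point has exactly one representative of trace $a$. For
$x$ of trace $a$, the equation says $\Nm(x)=b$.
\end{proof}

Over $k=\bar\ff_q$ the $m$ embeddings of $\ff_{q^m}$ serve as linear
coordinates, and $X_0$ becomes
$$X\subset\pp^n:\quad x_0x_1\cdots x_n=u(x_0+x_1+\cdots+x_n)^m .$$
The symmetric group $S_m$ acts on $X$. The point $P=(1:\cdots:1)$ lies on
$X$ exactly when $um^m=1$, and in that case $p\nmid m$.

Fix a prime $\ell\neq p$. Write $H^i$ for cohomology with coefficients in
$\qq_\ell$ and $b_i$ for its dimension. The image of $H^*(\pp^n)$ in
$H^*(X)$ has the $S_m$-invariant basis $1,h,\dots,h^{n-1}$, where $h$ is
the hyperplane class. Let $M=\bigoplus M^i$ be the quotient of $H^*(X)$
by this image. Lemma \ref{count} and Grothendieck's trace formula give
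\begin{equation}\label{trace}
N_m(a,b)-\frac{q^n-1}{q-1}=\sum_i(-1)^i\,\Tr(\mathrm{Frob}\mid M^i).
\end{equation}
By Deligne's theorem \cite[3.3.4]{De2}, the Frobenius eigenvalues on
$H^i$ of any projective scheme over $\ff_q$ have absolute value at most
$q^{i/2}$. Theorem \ref{main} is therefore a consequence of the next
statement.

\begin{theorem}\label{betti}
We have $M^i=0$ for $i\neq n-1$. The dimension of $M^{n-1}$ is $n$ if
$P\notin X$, and $n-1$ if $P\in X$.
\end{theorem}

We shall use four standard facts about a projective scheme $Z$ over $k$.

\begin{itemize}
\item[(A)] \emph{Quotients.} For a finite group $G$ acting on $Z$,
$H^*(Z/G)=H^*(Z)^G$. A finite bijective morphism induces an equivalence
of \'etale sites, and so preserves cohomology.

\item[(B)] \emph{Poincar\'e duality} \cite[3.3.11]{De2}. A scheme of pure
dimension $d$ is \emph{rationally smooth} if its local cohomology at each
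closed point is that of affine $d$-space. This property is \'etale local,
is unaffected by finite bijective morphisms, and holds for the quotient
of a smooth variety by a finite group. If $Z$ has it, then
$b_i(Z)=b_{2d-i}(Z)$.

\item[(C)] \emph{Weak Lefschetz} \cite[VI.7]{Mi}. If $Z$ is smooth and
$D\subset Z$ is an ample divisor, possibly singular, then
$H^i(Z)\to H^i(D)$ is bijective for $i<\dim D$.

\item[(D)] \emph{Fixed points.} For an automorphism $\sigma$ of $Z$, put
$L(\sigma)=\sum(-1)^i\Tr(\sigma\mid H^i(Z))$. If $\sigma$ has no fixed
point, then $L(\sigma)=0$ \cite[III, \S4]{SGA5}. If $\sigma$ has finite
order prime to $p$ and finitely many fixed points, then $L(\sigma)$ is
their number \cite[Theorem 3.2]{DL}.
\end{itemize}
If the divisor $D$ in (C) is rationally smooth, duality on $D$ and on $Z$
turns (C) into
\begin{equation}\label{upper}
b_i(D)=b_{i+2}(Z)\qquad(i>\dim D).
\end{equation}

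\begin{lemma}\label{swap}
Every transposition acts on $M$ as $-1$, and $X\setminus\{P\}$ is
rationally smooth.
\end{lemma}

\begin{proof}
By symmetry it is enough to study the transposition $\tau$ of $x_0$ and
$x_1$. Its ring of invariants is $k[s,w,x_2,\dots,x_n]$, where
$s=x_0+\cdots+x_n$ and $w=x_0x_1$. Hence $X/\tau$ maps finitely and
bijectively onto
$$V\subset\pp(1,2,1,\dots,1):\quad wx_2\cdots x_n=us^m .$$
Choose $c\in k$ with $uc^m=1$, and define a finite morphism
$\pp^{n-1}\to V$ by
$$w=y_1^{2m},\qquad x_i=y_i^m\ \ (2\leq i\leq n),\qquad
s=c\,y_1^2y_2\cdots y_n .$$
Let $\Gamma=\mu_{2m}(k)\times\mu_m(k)^{n-1}$ act diagonally on
$y=(y_1,\dots,y_n)$, and let $G$ be the kernel of the character
$\zeta_1^2\zeta_2\cdots\zeta_n$. This character maps each factor of
$\Gamma$ onto $\mu_m(k)$. Given coordinates $(s,w,x_2,\dots,x_n)$ of a
point of $V$, the equations for $w$ and the $x_i$ determine a
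$\Gamma$-orbit of vectors $y$, on which
$(c\,y_1^2y_2\cdots y_n)^m=s^m$. If $s\neq0$, the equation for $s$ selects
exactly one $G$-orbit in it. If $s=0$, then some $y_i$ vanishes, and the
$\Gamma$-orbit is already a single $G$-orbit. So $\pp^{n-1}/G\to V$ is
also finite and bijective.

By (A), the space $H^*(X)^\tau\cong H^*(\pp^{n-1})^G$ has dimension at
most $n$, so it is spanned by $1,h,\dots,h^{n-1}$. Thus $M^\tau=0$, that
is, $\tau=-1$ on $M$.

By (B), $X/\tau$ is rationally smooth. The map $X\to X/\tau$ is \'etale at
every point moved by $\tau$. It remains to see that each point $x\neq P$
is moved by some transposition. Exchange two unequal coordinates of $x$.
If this only rescales the coordinate vector, the scalar is not $1$, so
all the other coordinates vanish. As $m\geq3$, we can then move $x$ by
exchanging a zero coordinate with a nonzero one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
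By (C), $M^i=0$ for $i<n-1$. For $i\geq n$, the vanishing of $M^i$ means
that $b_i(X)=b_{i+2}(\pp^n)$. If $P\notin X$, this follows from Lemma
\ref{swap} and \eqref{upper}.

If $P\in X$, we first blow up $P$. In the chart $x_i=1+z_i$,
$\sum z_i=0$, the equation of $X$ is $\prod(1+z_i)-1=0$, with lowest term
$\sum_{i<j}z_iz_j$. The associated bilinear form is $-\sum z_iz_i'$, and
it is nondegenerate on $\sum z_i=0$ because $p\nmid m$. Let
$\widetilde\pp\subset\pp^n\times\pp^{n-1}$ be the blow-up of $\pp^n$ at
$P$, with exceptional divisor $E\cong\pp^{n-1}$. The strict transform
$\widetilde X$ of $X$ meets $E$ in a smooth quadric $Q$ of dimension
$n-2$. So $\widetilde X$ is smooth along $Q$, and by Lemma \ref{swap} it
is rationally smooth everywhere. Its class $mh-2E=(m-2)h+2(h-E)$ is the
restriction of $\mathcal O(m-2,2)$, which is ample.

Since $\widetilde X\setminus Q=X\setminus\{P\}$, for $i\geq1$ there is an
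exact sequence
\begin{equation}\label{pair}
H^{i-1}(\widetilde X)\to H^{i-1}(Q)\to H^i(X)\to H^i(\widetilde X)\to H^i(Q).
\end{equation}
For $j\geq n-1$, \eqref{upper} shows that $H^j(Q)$ is zero or is spanned
by a power of an ample class of $\widetilde X$. So for $i\geq n$ the two
outer maps are onto. Applying \eqref{upper} to
$\widetilde X\subset\widetilde\pp$ and to $Q\subset E$, we get
$$b_i(X)=b_i(\widetilde X)-b_i(Q)
=b_{i+2}(\widetilde\pp)-b_{i+2}(E)=b_{i+2}(\pp^n).$$
Hence $M=M^{n-1}$ in both cases.

Finally, let $\sigma$ permute the $m$ coordinates cyclically. It is a
product of $n$ transpositions, so it acts on $M$ as $(-1)^n$ by Lemma
\ref{swap}. Therefore
$$L(\sigma)=n+(-1)^{n-1}(-1)^n\dim M=n-\dim M .$$
The fixed points of $\sigma$ in $\pp^n$ are the points
$(1:\zeta:\cdots:\zeta^n)$ with $\zeta^m=1$. When $\zeta\neq1$, the
coordinates have sum zero and nonzero product, so the point is not on
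$X$. By (D), $L(\sigma)=0$ if $P\notin X$. If $P\in X$, then $p\nmid m$
and (D) gives $L(\sigma)=1$. This proves Theorem \ref{betti}, and with it
Theorem \ref{main}.
\end{proof}

The same argument recovers the refinement in \cite[Corollary 2.3]{MW} and,
for $a\neq0$, the extension in \cite{LW}. We keep the assumptions
$n\geq2$ and $ab\neq0$.

\begin{cor}
If $(n+1)^{n+1}b=a^{n+1}$, the right side in Theorem \ref{main} can be
replaced by $(n-1)q^{\frac{n-1}{2}}$, and for even $n$ by
$(n-2)q^{\frac{n-1}{2}}+q^{\frac{n-2}{2}}$.
\end{cor}

\begin{proof}
Here $P\in X$, so $\dim M=n-1$ and \eqref{trace} gives the first bound.
The point $P$ is the class of $1\in\ff_{q^m}$, so \eqref{pair} is
compatible with Frobenius. Let $n$ be even. Then $b_{n-2}(Q)=2$, while by
(C) the map $H^{n-2}(\widetilde X)\to H^{n-2}(Q)$ factors through the line
$H^{n-2}(E)$. So one Frobenius eigenvalue on $H^{n-1}(X)=M$ comes from
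$H^{n-2}(Q)$, and has absolute value at most $q^{\frac{n-2}{2}}$.
\end{proof}

\begin{cor}
Let $B$ be an \'etale $\ff_q$-algebra of degree $n+1$, and let $N_B(a,b)$
count its elements of trace $a$ and norm $b$. Then
$$\left|N_B(a,b)-\frac{\#\{x\in B^*:\Tr(x)=0\}}{q-1}\right|
\leq nq^{\frac{n-1}{2}}.$$
\end{cor}

\begin{proof}
In the projective space of $B$, the equation $\Nm(x)=u\,\Tr(x)^m$ defines
another $\ff_q$-form of $X$. By Theorem \ref{betti}, its number of
rational points is within $nq^{\frac{n-1}{2}}$ of $\#\pp^{n-1}(\ff_q)$.
Exactly $N_B(a,b)$ of them have nonzero trace. The others are the
rational points of the hyperplane $\Tr(x)=0$ that are not represented by
units.
\end{proof}

\end{document}
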